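# The vertex algebra generated by vector fields on a loop manifold.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig constructed an action of a sheaf of Lie algebras of currents and vector fields on $\mathbb C^*\times X$ on a sheaf of vertex algebras. We determine the vertex subalgebra generated by this action, at every level and over every affine open subset of a smooth variety $X$. We deduce that a simple module of positive energy stays simple over the Lie algebra unless it is a term of a chiral de Rham complex. We also list all submodules of these terms. In particular, the image of the chiral differential is simple. For a torus this gives the characters of the exceptional simple modules of highest weight type for the Lie algebra of vector fields.

## 0. Introduction.

Tensor fields with an irreducible fibre form a simple module over the Lie algebra of vector fields, except in the case of differential forms. This goes back to Rudakov [13] in the formal setting and to Eswara Rao [8] for a torus. It was proved for smooth affine varieties by Billig, Nilsson and Zaidan [7]. Our purpose is to prove the chiral version of this theorem, including a full description of the exceptional modules.

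Let $X$ be a smooth variety and $\widehat X=\mathbb C^*\times X$. In [3] Billig introduced a sheaf of Lie algebras $\mathcal G$ containing $\mathrm{Vect}(\widehat X)$. His main theorem gives an action of $\mathcal G$, at any level $c\ne0,-h^\vee$, on a sheaf of vertex algebras $\mathcal V$ and on sheaves $\mathcal L$ of $\mathcal V$-modules. Among these, for the vector fields, are the terms of the chiral de Rham complex of Malikov, Schechtman and Vaintrob [12]. The loop algebra of $\mathrm{Vect}(X)$ was known to act on that complex by [11]. Irreducibility is obtained in [3] only after passing to rational functions, and the proof uses the 1-forms in $\mathcal G$.

More is known when $X$ is a torus. Following [2] and [6], Billig and Futorny [4] proved that the modules in question stay simple over $\mathrm{Vect}(\widehat X)$, except for the terms of the chiral de Rham complex, which are reducible. We have not found in the literature an extension of this theorem to other varieties, or a determination of the submodules of the exceptional terms, even for a torus.

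We answer both questions by computing the image of Billig's representation, which we extend to all levels. Over any affine open set $U$, the fields of $\mathcal G(U)$ generate all of $\mathcal V(U)$ if $c\neq0$. If $c=0$, which includes the case of vector fields alone, there is a homomorphism $\pi$ from $\mathcal V$ to the chiral de Rham complex, and the fields generate exactly the kernel of $d\circ\pi$ (Theorem 4.1).

It follows that a simple $\mathcal V(U)$-module of positive energy is reducible over $\mathcal G(U)$ if and only if $c=0$ and it is a term of a chiral de Rham complex with coefficients (Theorem 5.2). The non-zero proper submodules of such a term are precisely the subspaces between $\mathrm{Im}\,d$ and $\mathrm{Ker}\,d$ (Theorem 5.1). This covers all the sheaves $\mathcal L$ of [3]. We do not treat sections over non-affine sets, and we do not decide irreducibility for all modules without positive energy.

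The plan of recovering the action of functions from that of vector fields, and of globalizing by the Nullstellensatz, is taken from [7]. The quadratic expression used in Section 4 is a relative of the differentiators of [5]. The new step is Proposition 3.1, which recovers all jets of functions from the loop algebra of vector fields.

Section 1 recalls the sheaves, and Section 2 reduces questions on affine sets to charts. Section 3 contains the generation result and Section 4 the main theorem. Submodules are described in Section 5, and the last section treats the torus.

## 1. Sheaves of Lie algebras and vertex algebras.

Let $X$ be a smooth irreducible complex variety of dimension $N\ge1$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, or zero. As in [3], we regard
$$\mathcal G=\big(\mathrm{Map}(\widehat X,\mathfrak g)\oplus\overline\Omega^1_{\widehat X}\big)\rtimes \mathrm{Vect}(\widehat X)$$
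as a sheaf on $X$. Here $\overline\Omega^1_{\widehat X}$ is the sheaf of 1-forms modulo exact forms, and it carries the central cocycle of $\mathrm{Map}(\widehat X,\mathfrak g)$.

Throughout, $U\subset X$ is a non-empty affine open set, $A=\mathcal O_X(U)$, and $t$ is the coordinate on $\mathbb C^*$. Since constant sheaves are flasque, every section of $\overline\Omega^1_{\widehat X}$ over $U$ is represented by a 1-form. A *chart* is an affine open set with local parameters $x_1,\dots,x_N$. We sum over repeated coordinate indices.

On a chart, let $\mathcal B(U)=V_{\mathfrak{Hei}}\otimes A$ be the vertex algebra of [3, Section 2]. It is generated by the functions and by Heisenberg fields $u_p(z),v_p(z)$, with
$$[v_p(m),u_q(n)]=m\delta_{pq}\delta_{m,-n},\qquad v_p(0)=\partial_p,\qquad u_p(-1)\mathbf 1=Dx_p .$$
We write the field of a function as $f(z)=\sum_l f_{[l]}z^l$, so that $f_{[l]}$ has degree $l$. These operators commute, and $(fg)(z)=f(z)g(z)$.

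Let $V_{\mathfrak{gl}}$ be the universal affine vertex algebra of $\mathfrak{gl}_N$ at level 1 for the trace form, with the Virasoro element $\omega^{\mathfrak{gl}}$ of [3]. By [3, Theorem 2.5] the algebras $\mathcal B(U)\otimes V_{\mathfrak{gl}}$ glue to a sheaf $\mathcal W$. By [3, Section 4], for a vector field $\eta=\eta^a\partial_a$ and a function $f$, the sections
$$\ell(\eta)=v_a(-1)\eta^a+E_{pa}(-1)\partial_p\eta^a,$$
$$\ell_0(f)=v_p(-1)u_p(-1)f+\omega^{\mathfrak{gl}}_{(-1)}f+u_a(-1)E_{pa}(-1)\partial_pf$$
do not depend on the parameters. The modes of $\eta(z)=Y(\ell(\eta),z)=\sum\eta_{(n)}z^{-n-1}$ satisfy
$$[\eta_{(m)},\zeta_{(n)}]=[\eta,\zeta]_{(m+n)},\qquad [\eta_{(n)},f_{[l]}]=(\eta f)_{[l-n]}.\tag{1.1}$$
Thus the Lie algebras
$$\mathfrak v(U)=\mathbb C[t,t^{-1}]\otimes\mathrm{Vect}(U)\ \subset\ \mathfrak a(U)=\mathbb C[t,t^{-1}]\otimes\big(A\rtimes \mathrm{Vect}(U)\big)$$
act on every $\mathcal W(U)$-module.

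For $c\in\mathbb C$, let $C$ be the universal enveloping vertex algebra of $\mathfrak{Vir}\ltimes\widehat{\mathfrak g}$, of rank $0$ and level $c$. It is generated by a Virasoro element $\omega^C$ and by the primary currents $\kappa(-1)\mathbf 1$, $\kappa\in\mathfrak g$. Put $\mathcal V=\mathcal W\otimes C$. For $\xi$ in the first row of the following table, assign to the series $\sum_j t^j\xi\, z^{-j-1}$ the field of the vector below it:
$$\begin{array}{c|c|c|c|c} f\otimes\kappa& f\,dt& f\,dg&\eta&-f\,\partial_t\\ \hline f\otimes\kappa(-1)\mathbf 1& c\,f& c\,f_{(-1)}Dg&\ell(\eta)&\ell_0(f)+f\otimes\omega^C\end{array}\tag{1.2}$$

**Proposition 1.1.** *For every $c\in\mathbb C$, the table (1.2) defines an action of $\mathcal G$ on $\mathcal V$, and of $\mathcal G(U)$ on every $\mathcal V(U)$-module.*

**Proof.** For $c\ne0,-h^\vee$, the Sugawara construction identifies $C$ with the factor $V_{\mathfrak g}\otimes V_{\mathfrak{Vir}}$ of [3], and the claim is [3, Theorem 4.1]. By the commutator formula, the claim is a list of identities between $n$-th products. In a Poincaré–Birkhoff–Witt basis of $C$ these identities are polynomial in $c$, so they hold for all $c$. The case $\mathfrak g=0$ follows by restriction. ∎

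For $\mathfrak g=0$ and $c=0$, this is simply the action of $\mathrm{Vect}(\widehat X)$.

Let $\Lambda=\bigoplus_{k\in\mathbb Z}\Lambda^k$ be the vertex superalgebra of free fermions $\varphi^p,\psi_a$. They have degrees $0,1$ and fermionic degrees $1,-1$, and $\varphi^p_{(0)}\psi_a=\delta_{pa}\mathbf 1$. We write $L_{\mathfrak{gl}}(W)$ for the simple $V_{\mathfrak{gl}}$-module whose lowest component is the simple $\mathfrak{gl}_N$-module $W$. We use the following standard facts [9, 10].

* The map $E_{pa}(-1)\mathbf 1\mapsto\varphi^p_{(-1)}\psi_a$ gives a surjection $V_{\mathfrak{gl}}\to\Lambda^0$, which sends $\omega^{\mathfrak{gl}}$ to $(D\varphi^a)_{(-1)}\psi_a$.
* Its kernel is zero if $N=1$. Otherwise the kernel is generated by the singular vector $E_{1N}(-1)^2\mathbf 1$, and its lowest component $W_2$ is the $\mathfrak{gl}_N$-module generated by that vector.
* If $k=j+nN$ with $0\le j<N$, then $\Lambda^k\cong L_{\mathfrak{gl}}(\wedge^j\mathbb C^N\otimes\det^n)$.

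The chiral de Rham complex $\mathcal R=\bigoplus\mathcal R^k$ is $\mathcal B(U)\otimes\Lambda$ on a chart. Its differential is $d=Q_{(0)}$, where $Q=v_a(-1)\varphi^a$. By [12, Sections 3 and 4], the functions, the derivation $d$, and the sections
$$\iota(\eta)=\eta^a\otimes\psi_a,\qquad G=u_a(-1)\psi_a$$
are globally defined, and $dG$ is the Virasoro element. The component of degree $0$ is the usual de Rham complex. On an overlap of charts the two elements $Q$ differ by $D\beta$, where $\beta$ is a 1-form.

The surjection $V_{\mathfrak{gl}}\to\Lambda^0$ gives a map $\pi:\mathcal W\to\mathcal R^0$ on each chart. From $df=\partial_pf\otimes\varphi^p$ and $d\psi_a=v_a(-1)\mathbf 1$ we get
$$\pi(f)=f,\qquad \pi\ell(\eta)=d\,\iota(\eta),\qquad \pi\ell_0(f)=d(f_{(-1)}G).\tag{1.3}$$
On a chart the elements $f$ and $\ell(\eta)$ generate $\mathcal W$, so $\pi$ is globally defined. Put $\mathcal I=\mathrm{Ker}\,\pi\subset\mathcal W$. When $c=0$, the part $C_+$ of positive degree is an ideal in $C$, and we extend $\pi$ to $\mathcal V$ by $\pi(\mathcal W\otimes C_+)=0$.

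## 2. Reduction to a chart.

A module has *positive energy* if it has a grading $M=\bigoplus_{n\ge0}M_n$ compatible with the degrees of the modes, with $M_0\neq0$. We call $M_0$ its *top*, and we shift gradings when needed.

On such a module, any product of modes of functions that contains a mode of negative degree is locally nilpotent. In particular,
$$(fg)_{[0]}-f_{[0]}g_{[0]}\quad\text{and}\quad (f_{(-1)}Dg)_{(0)}\quad\text{are locally nilpotent.}\tag{2.1}$$

For $g\in A$ and $\eta\in\mathrm{Vect}(U)$ put $\sigma(g,\eta)=\ell(g\eta)-\ell(\eta)_{(-1)}g$. On a chart, the Borcherds identity gives
$$\sigma(g,\eta)=E_{pa}(-1)\,\eta^a\partial_pg-(\partial_ag)_{(-1)}D\eta^a.\tag{2.2}$$
Hence the field of $\sigma(g,\eta)$ commutes with the fields of functions, and it is a derivation in $g$.

The operators $f_{[0]}$ make the top of a $\mathcal W(U)$-module into an $A$-module. The zero mode of $\sigma(g,\eta)$ acts on the top as
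$$E(g,\eta)=(g\eta)_{(0)}-g\,\eta_{(0)}.$$
By (2.2), this operator is $A$-linear and depends $A$-linearly on $dg\otimes\eta\in\Omega^1(U)\otimes_A\mathrm{Vect}(U)$. On a chart it equals $\eta^a\partial_pg\,E_{pa}(0)$.

A *principal chart* is a chart $U_h=\{h\ne0\}\subset U$, $h\in A$, whose local parameters lie in $A$. Finitely many principal charts cover $U$. On such a chart, $h^n\partial_a\in\mathrm{Vect}(U)$ for large $n$. The next lemma is a form of Ore localization; on localization of vertex algebra modules see also [1].

**Lemma 2.1.** *Let $M'$ be a $\mathcal W(U_h)$-module of positive energy, and let $P\subset M'$ be an $\mathfrak a(U)$-submodule. Then $h_{[0]}$ is invertible on $M'$, and $P_h=\bigcup_r h_{[0]}^{-r}P$ is a $\mathcal W(U_h)$-submodule.*

**Proof.** Invertibility follows from (2.1) applied to $h$ and $h^{-1}$. By (1.1),
$$h_{[0]}^{r+1}\eta_{(n)}=\eta_{(n)}h_{[0]}^{r+1}-(r+1)(\eta h)_{[-n]}h_{[0]}^r,$$
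so $P_h$ is an $\mathfrak a(U)$-submodule. We also have
$$h^{-1}(z)=\sum_{i\ge0}h_{[0]}^{-i-1}\big(h_{[0]}-h(z)\big)^i .$$
On a given vector only finitely many terms contribute to each power of $z$, because the modes commute and the grading is bounded below. Thus $P_h$ is stable under the modes of all functions on $U_h$.

Finally, these functions and the elements $\ell(\eta)$, $\eta\in\mathrm{Vect}(U)$, generate $\mathcal W(U_h)$. Indeed, $\sigma(x_p,h^n\partial_a)$ yields $E_{pa}(-1)\mathbf 1$, and then $\ell(h^n\partial_a)$ yields $v_a(-1)\mathbf 1$. ∎

Let $F$ be a module over the ring $\mathcal D(U_h)$ of differential operators. The formulas defining $\mathcal B(U_h)$ make $V_{\mathfrak{Hei}}\otimes F$ a $\mathcal B(U_h)$-module. Any non-zero submodule meets $F$, as one sees by applying the Heisenberg modes. So this module is simple if $F$ is, and by Schur's lemma its tensor product with a simple $V_{\mathfrak{gl}}$-module is then simple over $\mathcal W(U_h)$. This applies to $F=\mathcal O_X(U_h)$.

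**Definition.** A *chiral tensor sheaf* is a sheaf $\mathcal N$ of $\mathcal W$-modules of positive energy which on each chart has the form $\mathcal B\otimes S$, where the $V_{\mathfrak{gl}}$-module $S$ is generated by a finite-dimensional top $W$. We call $W$ the *fibre*.

The top of $\mathcal N$ is a vector bundle, and the restriction maps of $\mathcal N$ between non-empty open sets are injective. Examples are $\mathcal W$, the sheaves $\mathcal R^k$, and $\mathcal I$ for $N\geq2$. Further examples are the sheaves $\mathcal L_W$ of [3, Theorem 3.3], for which $S=L_{\mathfrak{gl}}(W)$ and $W$ is a simple rational $GL_N$-module.

**Lemma 2.2.** *For a chiral tensor sheaf $\mathcal N$, the $\mathfrak a(U)$-module $\mathcal N(U)$ is generated by its top. It is simple if $S$ is simple.*

**Proof.** Let $P$ be the submodule generated by the top or, when $S$ is simple, any non-zero submodule. Cover $U$ by principal charts $U_{h_i}$. In both cases Lemma 2.1 gives $P_{h_i}=\mathcal N(U_{h_i})$. Hence for $s\in\mathcal N(U)$ there is $r$ such that $(h_i)_{[0]}^rs\in P$ for all $i$.

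Choose $a_i\in A$ with $\sum a_ih_i^r=1$. By (2.1), $\sum (a_i)_{[0]}(h_i)_{[0]}^r=1+\nu$, where $\nu$ is locally nilpotent and preserves $P$. Since $(1+\nu)s\in P$, we get $s\in P$. ∎

In particular, $\mathcal W(U)$ is generated by $A$ and the elements $\ell(\eta)$. So $\mathfrak a(U)$-submodules and $\mathcal W(U)$-submodules are the same, and $\pi:\mathcal W(U)\to\mathcal R^0(U)$ is onto.

**Lemma 2.3.** *Let $M$ be a simple $\mathcal W(U)$-module of positive energy. Suppose that $E(g,\eta)^2=0$ on its top whenever $\eta(g)=0$. Then $M$ is a $\mathcal W(U)$-submodule of*
$$M'=V_{\mathfrak{Hei}}\otimes F\otimes L_{\mathfrak{gl}}(\wedge^j\mathbb C^N\otimes{\det}^\epsilon)$$
*for some principal chart $U_h$, some simple $\mathcal D(U_h)$-module $F$, and some $0\le j<N$ and $\epsilon\in\mathbb C$.*

**Proof.** The top $T$ is a simple module over $A\rtimes\mathrm{Vect}(U)$. Choose a principal chart such that the localization $T_h$ is non-zero. The $h$-torsion of $T$ is a submodule, so $T\subset T_h$.

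The properties of $E(g,\eta)$ say that $T$ is a module over the Lie algebroid of 1-jets of vector fields, and such a structure localizes. In coordinates this means that $T_h$ is a module over $\mathcal D(U_h)\otimes U(\mathfrak{gl}_N)$, on which $\eta$ acts as $\eta^a\partial_a+(\partial_p\eta^a)E_{pa}$. It is simple, since every non-zero submodule meets $T$.

Taking $g=x_p$ and $\eta=h^n\partial_a$ gives $E_{pa}^2=0$ for $p\ne a$. So $T_h$ is a sum of $\mathfrak{sl}_N$-modules $\wedge^j\mathbb C^N$. The isotypic components are submodules, and the identity matrix acts by a scalar by Schur's lemma. Thus $T_h=F\otimes(\wedge^j\mathbb C^N\otimes\det^\epsilon)$ with $F$ simple, and $T_h$ is the top of the simple $\mathcal W(U_h)$-module $M'$.

The $\mathfrak a(U)$-submodule $M''\subset M'$ generated by $T$ has top $T$. If $P\subset M''$ is a non-zero graded submodule, then $P_h=M'$ by Lemma 2.1, so $P$ meets $T$. Hence both $M''$ and $M$ are isomorphic to the quotient of the $\mathfrak a(U)$-module induced from $T$ by its largest graded submodule not meeting $T$. ∎

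## 3. Generation of chiral tensor fields.

We now show that, under a sign condition on the fibre, the functions may be dropped from the first part of Lemma 2.2.

**Proposition 3.1.** *Let $\mathcal N$ be a chiral tensor sheaf whose fibre $W$ is a rational $GL_N$-module on which the identity matrix of $\mathfrak{gl}_N$ acts by a scalar $\le0$. Then $\mathcal N(U)$ is generated by its top as a $\mathfrak v(U)$-module.*

**Proof.** Let $T$ be the top, and let $P$ be the $\mathfrak v(U)$-submodule it generates. Let $J_k$ be the algebra generated by the operators $f_{[l]}$ with $f\in A$ and $0\le l\le k$, and put $J=\bigcup J_k$. By Lemma 2.2 and the Poincaré–Birkhoff–Witt theorem, $JT$ generates $\mathcal N(U)$ over $\mathfrak v(U)$. It is therefore enough to prove that $J_kT\subset P$ for all $k$. We have $J_0T=T$, and we assume $J_kT\subset P$.

We first claim that
$$j\;g_{[k+1]}^{\,m}\,\big(E(g,\eta)-(k+1)\,\eta(g)\big)\,w\in P\tag{3.1}$$
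for all $j\in J_k$, $g\in A$, $\eta\in\mathrm{Vect}(U)$, $w\in T$ and $m\ge0$.

Put $\tau(z)=\sum_{l=0}^kg_{[l]}z^l$ and $\phi(z)=g(z)-\tau(z)$. By the induction assumption, the series
$$\Sigma(z)=\sum_{i=0}^{m+1}\binom{m+1}{i}\,(g^i\eta)(z)\,\big(-\tau(z)\big)^{m+1-i}\,jw$$
has its coefficients in $P$. Write $\eta(z)_-=\sum_{n\ge0}\eta_{(n)}z^{-n-1}$ and $\eta(z)_+=\eta(z)-\eta(z)_-$, and let $\sigma(z)$ be the field of $\sigma(g,\eta)$. Since $\sigma$ is a derivation in its first argument,
$$(g^i\eta)(z)=\eta(z)_+\,g(z)^i+g(z)^i\,\eta(z)_-+i\,g(z)^{i-1}\sigma(z).$$
Substitute this into $\Sigma(z)$ and move $\eta(z)_-$ past the powers of $\tau(z)$. The commutator $[\eta(z)_-,\tau(z)]$ consists of modes of functions, so
$$\Sigma(z)=\eta(z)_+\,\phi(z)^{m+1}jw+\phi(z)^{m+1}\eta(z)_-\,jw+(m+1)\,\phi(z)^m\,j\,\big(\sigma(z)-[\eta(z)_-,\tau(z)]\big)w.\tag{3.2}$$

All vectors to which $\phi(z)$ is applied here are killed by the operators $f_{[l]}$ with $l<0$. On such vectors
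$$\phi(z)=z^{k+1}\big(g_{[k+1]}+O(z)\big).$$
By (1.1) we have $\eta_{(n)}J_kT=0$ for $n>k$, so $\eta(z)_-jw=O(z^{-k-1})$. Hence the first two terms of (3.2) are $O(z^{(k+1)m})$. For the third term,
$$\sigma(z)w=z^{-1}E(g,\eta)w+O(1),$$
$$[\eta(z)_-,\tau(z)]\,w=\sum_{l=0}^k\sum_{n=0}^l z^{l-n-1}(\eta g)_{[l-n]}w=(k+1)z^{-1}\eta(g)w+O(1).$$
So the coefficient of $z^{(k+1)m-1}$ in $\Sigma(z)$ is $m+1$ times the vector (3.1). This proves the claim.

Next let $F_m$ be the $J_k$-submodule of $JT$ generated by the vectors obtained from $T$ by applying at most $m$ operators of the form $g_{[k+1]}$. We prove $F_m\subset P$ by induction on $m$, starting with $F_0=J_kT$.

On $JT$ we have $(fg)_{[0]}=f_{[0]}g_{[0]}$, and $(fg)_{[k+1]}\equiv f_{[0]}g_{[k+1]}+g_{[0]}f_{[k+1]}$ modulo $J_k$. Therefore the rule
$$dg_1\cdots dg_m\otimes w\ \mapsto\ (g_1)_{[k+1]}\cdots(g_m)_{[k+1]}\,w$$
defines an $A$-linear map $S^m\Omega^1(U)\otimes_AT\to F_m/F_{m-1}$. Its image generates the target over $J_k$. In view of (3.1), it remains to show that the elements
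$$(dg)^m\otimes\big(E(g,\eta)-(k+1)\eta(g)\big)w\tag{3.3}$$
generate the $A$-module $S^m\Omega^1(U)\otimes_AT$.

By Nakayama's lemma we may check this in the fibre at a point of $U$. Fix a non-zero covector $\xi$ there, and a function $g$ with $dg=\xi$ at that point. After conjugating in $GL_N$ we may assume $\xi=dx_1$. As $\eta$ varies, the operator in (3.3) takes the values $E_{11}-(k+1)$ and $E_{1a}$, $a>1$.

The images of these operators span $W$. Indeed, a vector of weight $\mu$ with $\mu_1\ne k+1$ lies in the image of the first operator. If $\mu_1=k+1$, then $\sum\mu_a\le0$ forces $\mu_a<0$ for some $a$, and the vector lies in the image of $E_{1a}$ by $\mathfrak{sl}_2$-theory.

So the values of (3.3) span $\xi^m\otimes W$ for every $\xi$, and these spaces span the fibre. Thus $J_{k+1}T=\bigcup F_m\subset P$. ∎

## 4. The image of the sheaf $\mathcal G$.

Let $\mathcal A(U)\subset\mathcal V(U)$ be the vertex subalgebra generated by the vectors in (1.2). In any $\mathcal V(U)$-module, the $\mathcal G(U)$-submodules are the same as the $\mathcal A(U)$-submodules.

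**Theorem 4.1.** *Let $U$ be any non-empty affine open subset of $X$.*

*(i) The vertex subalgebra $\mathcal A'\subset\mathcal W(U)$ generated by the elements $\ell(\eta)$, $\eta\in\mathrm{Vect}(U)$, is*
$$\mathcal A'=\{a\in\mathcal W(U)\mid d\pi(a)=0\},$$
*and $\pi(\mathcal A')=\mathbb C\mathbf 1\oplus d\mathcal R^{-1}(U)$.*

*(ii) If $c\ne0$, then $\mathcal A(U)=\mathcal V(U)$.*

*(iii) If $c=0$, then $\mathcal A(U)=\{a\in\mathcal V(U)\mid d\pi(a)=0\}$.*

**Proof.** We begin with the kernel of $\pi$.

**Lemma 4.2.** *If $\eta(g)=0$, then $\sigma(g,\eta)_{(-1)}\sigma(g,\eta)\in\mathcal I(U)$. Moreover, $\mathcal I(U)\subset\mathcal A'$.*

**Proof.** Let $\eta(g)=0$ and $\sigma=\sigma(g,\eta)$. By (1.1), the elements $g$, $\ell(\eta)$, $\ell(g\eta)$ and $\ell(g^2\eta)$ generate a commutative vertex algebra. In it the $(-1)$-product is commutative and associative, and we write it as multiplication. We have
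$$\ell(g\eta)=g\,\ell(\eta)+\sigma,\qquad \ell(g^2\eta)=g^2\ell(\eta)+2g\sigma.$$
Hence
$$\sigma^2=\ell(g\eta)^2-\ell(\eta)\,\ell(g^2\eta)\in\mathcal A'.$$
By (1.3), $\pi(\sigma)=(dg)_{(-1)}\iota(\eta)$. The odd elements $dg$ and $\iota(\eta)$ generate a supercommutative vertex algebra, because $\eta(g)=0$. So $\pi(\sigma^2)=0$, which is the first claim.

For the second claim we may assume $N\ge2$. The element $\sigma^2$ has degree 2, so it lies in the top of $\mathcal I(U)$. On a chart this top is $\mathcal O_X\otimes W_2$, and it involves no Heisenberg modes. Dropping the terms with Heisenberg modes in the square of (2.2), we find
$$\sigma^2=\theta(-1)^2\mathbf 1,$$
where $\theta=dg\otimes\eta$ is viewed as a function with values in $\mathfrak{gl}_N$. Replacing $\eta$ by $f\eta$ multiplies this by $f^2$. Since $2f=(1+f)^2-f^2-1$, the linear span of all the elements $\sigma^2$ is an $A$-submodule of the top.

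At a given point, $\theta$ can take any value $\xi\otimes e$ with $\xi\neq0$ and $\xi(e)=0$. To see this, choose $g,\eta',\zeta$ with $dg=\xi$, $\eta'=e$ and $\zeta(g)=1$ at the point, and put
$$\eta=\zeta(g)\eta'-\eta'(g)\zeta.$$
These values include the whole $GL_N$-orbit of $E_{1N}$, so the corresponding vectors $\theta(-1)^2\mathbf 1$ span $W_2$. By Nakayama's lemma, $\mathcal A'$ contains the top of $\mathcal I(U)$. The identity matrix acts on $W_2$ by zero, and Proposition 3.1 gives $\mathcal I(U)\subset\mathcal A'$. ∎

We now prove (i). Since $d$ is a derivation, (1.3) shows that $d\pi(\mathcal A')=0$.

The top of $\mathcal R^{-1}(U)$ consists of the elements $\iota(\eta)$, and the identity matrix acts on its fibre by $-1$. By Proposition 3.1 these elements generate $\mathcal R^{-1}(U)$ over $\mathfrak v(U)$. The map $d$ commutes with $\mathfrak v(U)$ and sends $\iota(\eta)$ to $\pi\ell(\eta)$. Therefore $d\mathcal R^{-1}(U)\subset\pi(\mathcal A')$.

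The anticommutator of $d$ with $G_{(1)}$ is the degree operator, so closed elements of positive degree are exact. The closed elements of degree $0$ in $\mathcal R^0(U)$ are the constants. Thus $\pi(\mathcal A')$ is the space of all closed elements of $\mathcal R^0(U)$, and this space is $\mathbb C\mathbf 1\oplus d\mathcal R^{-1}(U)$. Together with Lemma 4.2, this proves (i).

If $c\ne0$, then $\mathcal A(U)$ contains the functions, so it contains $\mathcal W(U)$ by Lemma 2.2. Taking $f=1$ in (1.2) then gives the generators of $C$. This proves (ii).

Let $c=0$. All vectors in (1.2) are killed by $d\pi$. By (i) and (1.3), $\ell_0(f)\in\mathcal A'$. So $\mathcal A(U)$ contains $A\otimes e$, where $e$ is $\omega^C$ or any $\kappa(-1)\mathbf 1$. Proposition 3.1, applied to $\mathcal W$, gives $\mathcal W(U)\otimes e\subset\mathcal A(U)$. Also $\mathbf 1\otimes C\subset\mathcal A(U)$, and the vectors $e$ generate $C_+$ as a $C$-module. Hence $\mathcal W(U)\otimes C_+\subset\mathcal A(U)$, and (iii) follows from (i). ∎

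**Remark.** Since $\ell_0(f)\in\mathcal A'$, every $\mathcal W(U)$-module has the same submodules over $\mathrm{Vect}(\mathbb C^*\times U)$ as over the loop algebra $\mathfrak v(U)$. So for modules on which $C_+$ acts by zero, the results below hold for this smaller Lie algebra as well.

## 5. Submodules.

For a subspace $Z$ of a vertex superalgebra and a vector $m$ in a module, let $Z\cdot m$ be the span of all $b_{(n)}m$ with $b\in Z$. We use the following consequence of associativity [10, Proposition 4.5.7]: each $a_{(p)}b_{(q)}m$ is a linear combination of vectors $(a_{(i)}b)_{(n)}m$. Thus $Z\cdot m$ is a submodule if $Z$ is an ideal, and
$$\mathcal R^i(U)\cdot\big(\mathcal R^l(U)\cdot m\big)\subset\mathcal R^{i+l}(U)\cdot m.$$

Choose $g_s\in A$ and $\eta_s\in\mathrm{Vect}(U)$ such that $\sum_s dg_s\otimes\eta_s$ is the identity endomorphism of the tangent bundle. On any $\mathcal R(U)$-module, for every $n$, the anticommutators satisfy
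$$\sum_s\big[\iota(\eta_s)_{(n)},(dg_s)_{(-1-n)}\big]_+=N .$$
Apply this to a vector $m\ne0$, first with $n\gg0$ and then with $n\ll0$. We see that some mode of some $dg_s$, and some mode of some $\iota(\eta_s)$, act non-trivially on $m$. By iteration,
$$\mathcal R^l(U)\cdot m\ne0\quad\text{for all } l\in\mathbb Z \text{ and } m\neq0.\tag{5.1}$$

Put $I_U=\sum_s\sigma(g_s,\eta_s)\in\mathcal W(U)$. By (2.2), on a chart $I_U$ equals $E_{aa}(-1)\mathbf 1$ plus terms of the form $f_{(-1)}Dg$. By (2.1),
$$(I_U)_{(0)}-k\ \text{ is locally nilpotent on }\ V_{\mathfrak{Hei}}\otimes F\otimes\Lambda^k.\tag{5.2}$$

**Definition.** A *chiral de Rham complex with coefficients* is an $\mathcal R(U)$-module $\mathbb M=\bigoplus_{k\in\mathbb Z}\mathbb M^k$, graded by fermionic degree, with an odd operator $d$ of fermionic degree 1. We require that $d^2=0$, that $[d,a_{(n)}]=(da)_{(n)}$, and that the terms $\mathbb M^k$ be simple and pairwise non-isomorphic $\mathcal R^0(U)$-modules.

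By Lemma 2.2 and (5.2), $\mathcal R(U)$ is such a complex. On a chart, so is $V_{\mathfrak{Hei}}\otimes F\otimes\Lambda$ for any simple $\mathcal D(U)$-module $F$. When $c=0$, the terms of a complex are $\mathcal V(U)$-modules through $\pi$.

**Theorem 5.1.** *Let $c=0$, and let $\mathbb M$ be a chiral de Rham complex with coefficients. Put $B^k=d\mathbb M^{k-1}$ and $Z^k=\mathrm{Ker}\,d\cap\mathbb M^k$.*

*(i) The $\mathcal G(U)$-submodules of $\mathbb M^k$ are exactly $0$, $\mathbb M^k$, and the subspaces $P$ with $B^k\subset P\subset Z^k$. The action on $Z^k/B^k$ is trivial.*

*(ii) The modules $B^k$, $k\in\mathbb Z$, are non-zero, simple, and pairwise non-isomorphic.*

**Proof.** By Theorem 4.1, the submodules are the subspaces stable under all the operators
$$(db)_{(n)}=d\,b_{(n)}+b_{(n)}d,\qquad b\in\mathcal R^{-1}(U).\tag{5.3}$$
These operators map $Z^k$ to $B^k$, and by (1.3) they include the operators of $\mathcal G(U)$. So all the listed subspaces are submodules, and the action on $Z^k/B^k$ is trivial.

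Let $0\ne m\in Z^k$. By (5.1), $\mathcal R^{-1}(U)\cdot m$ is a non-zero submodule of $\mathbb M^{k-1}$, hence equal to it. By (5.3), the submodule generated by $m$ contains $B^k$.

Now let $m\in\mathbb M^k$ with $dm\ne0$. The space $\mathcal R^{-1}(U)\cdot(m,dm)$ is an $\mathcal R^0(U)$-submodule of $\mathbb M^{k-1}\oplus\mathbb M^k$, and both its projections are non-zero by (5.1). The two summands are simple and non-isomorphic, so this space is their whole direct sum. Thus for any $m'\in\mathbb M^k$, some linear combination of operators $b_{(n)}$ kills $m$ and sends $dm$ to $m'$. The corresponding combination of the operators (5.3) sends $m$ to $m'$. So $m$ generates $\mathbb M^k$, which completes the proof of (i).

If $B^{k+1}=0$, then every operator $(dg)_{(n)}=[d,g_{(n)}]$ vanishes on $\mathbb M^k$, and we saw above that this is impossible. Simplicity of $B^k$ follows from (i).

Finally, suppose that $\chi:B^k\to B^l$ is an isomorphism with $k\ne l$, and take $0\ne m\in B^k$. As before, $\mathcal R^{-1}(U)\cdot(m,\chi m)=\mathbb M^{k-1}\oplus\mathbb M^{l-1}$. By (5.3), the graph of $\chi$ then contains $B^k\oplus B^l$, a contradiction. ∎

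These are the only reducible modules of positive energy that come from simple $\mathcal V(U)$-modules.

**Theorem 5.2.** *A simple $\mathcal V(U)$-module $M$ of positive energy is reducible over $\mathcal G(U)$ if and only if $c=0$ and $M$ is a term of a chiral de Rham complex with coefficients.*

**Proof.** Such terms are reducible by Theorem 5.1. For $c\ne0$ the claim follows from Theorem 4.1(ii).

Let $c=0$, and let $\mathcal K$ be the kernel of $\pi$ on $\mathcal V(U)$. It is an ideal, and it lies in $\mathcal A(U)$ by Theorem 4.1(iii). The vectors $m$ with $\mathcal K\cdot m=0$ form a $\mathcal V(U)$-submodule. If $\mathcal K$ acts non-trivially, then this submodule is zero. In that case $\mathcal K\cdot m=M$ for every $m\ne0$, so $M$ is simple over $\mathcal G(U)$. This part of the argument does not use positive energy.

It remains to treat the case where $\mathcal K$ acts by zero, so that $M$ is a simple $\mathcal R^0(U)$-module. When $\eta(g)=0$, the degree-zero mode of $\sigma(g,\eta)^2$ acts on the top as $E(g,\eta)^2$. By Lemmas 4.2 and 2.3, for some principal chart $U_h$ we have
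$$M\subset M'=V_{\mathfrak{Hei}}\otimes F\otimes L_{\mathfrak{gl}}(\wedge^j\mathbb C^N\otimes{\det}^\epsilon).$$
The last factor is obtained from $\Lambda^j$ by adding $\epsilon$ to each diagonal operator $E_{aa}(0)$. In particular, $M'$ is an $\mathcal R^0(U_h)$-module.

*Case 1: $\epsilon\in\mathbb Z$.* Then $M'$ is the term of fermionic degree $k=j+\epsilon N$ in the complex $V_{\mathfrak{Hei}}\otimes F\otimes\Lambda$. Put $\mathbb M^l=\mathcal R^{l-k}(U)\cdot M$. The sum $\mathbb M$ of these spaces is an $\mathcal R(U)$-module with $\mathbb M^k=M$, and each $\mathbb M^l$ is non-zero by (5.1).

If $0\ne m\in\mathbb M^l$, then $\mathcal R^{k-l}(U)\cdot m=M$ by (5.1), and so $\mathcal R^0(U)\cdot m=\mathbb M^l$. Thus the terms are simple. They are pairwise non-isomorphic by (5.2).

Since $H^1(U,\Omega^1_X)=0$, the local elements $Q$ can be corrected by terms $D\beta$ so that they glue to a section of $\mathcal R^1(U)$. The zero mode of $D\beta$ vanishes, so $d$ is a mode of this section and preserves $\mathbb M$. Hence $M$ is a term of a chiral de Rham complex with coefficients.

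*Case 2: $\epsilon\notin\mathbb Z$.* We show that any $\mathcal G(U)$-submodule $P\subset M$ is stable under the modes of functions.

Fix $n$ with $h^n\partial_1\in\mathrm{Vect}(U)$. Let $f\in h^nA$ and $\eta=f\partial_1$. By Theorem 4.1, $P$ is stable under the modes of the elements
$$a_i=d\big((D^ix_1)_{(-1)}\iota(\eta)\big)=(D^ix_1)_{(-1)}\pi\ell(\eta)+f\otimes b_i,\qquad b_i=(D^i\varphi^1)_{(-1)}\psi_1 .$$
Put $H=E_{11}$. The boson–fermion correspondence [9] gives
$$\mathbf 1+\sum_{i\ge0}\frac{s^{i+1}}{i!}\,b_i=\exp\Big(\sum_{l>0}H(-l)\frac{s^l}{l}\Big)\mathbf 1 .$$
Take the fields of both sides on $M'$ and substitute $s=(y-1)z$. The right side becomes
$$\Gamma(y,z)=\exp\Big(\sum_{l>0}H(-l)\frac{(y^l-1)z^l}{l}\Big)\;y^{H(0)}\;\exp\Big(-\sum_{l>0}H(l)\frac{(y^{-l}-1)z^{-l}}{l}\Big).$$
For $m\in P$ we therefore have an identity of power series in $y-1$:
$$z\sum_{i\ge0}\frac{(y-1)^iz^i}{i!}\,Y(a_i,z)m=z:\!x_1(yz)\,\eta(z)\!:m+\frac{\Gamma(y,z)-1}{y-1}\,f(z)m.\tag{5.4}$$
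All coefficients on the left lie in $P$.

Consider the coefficient of $z^r$ on the right. The first term contributes a Laurent polynomial $q(y)$ with coefficients in $M'$. The operator $H(0)$ is diagonalizable with eigenvalues in $\epsilon+\mathbb Z$. So the coefficient of $z^r$ in $\Gamma(y,z)f(z)m$ is $y^\epsilon p(y)$, where $p$ is also a Laurent polynomial. Since $\Gamma(1,z)=1$, we have $p(1)=f_{[r]}m$. Now (5.4) gives
$$y^\epsilon p(y)\equiv f_{[r]}m-(y-1)q(y)\pmod P .$$
The function $y^\epsilon$ is not rational, so all coefficients of $p$ lie in $P$. Thus $f_{[r]}m\in P$.

The functions all of whose modes preserve $P$ form a $\mathrm{Vect}(U)$-submodule of $A$, by (1.1). We have shown that it contains the ideal $h^nA$. The $\mathrm{Vect}(U)$-submodule generated by an ideal is again an ideal. As $U$ is smooth and irreducible, a non-zero ideal stable under $\mathrm{Vect}(U)$ is all of $A$. So $P$ is an $\mathfrak a(U)$-submodule, and $P=0$ or $P=M$. ∎

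The sheaves $\mathcal L$ of [3] have the form $\mathcal L_W\otimes L_C$, where $L_C$ is a simple $C$-module of positive energy.

**Corollary 5.3.** *Let $\mathcal L=\mathcal L_W\otimes L_C$. For every non-empty affine open set $U$, the $\mathcal G(U)$-module $\mathcal L(U)$ is simple, unless $c=0$, $L_C$ is trivial, and $W=\wedge^j\mathbb C^N\otimes\det^n$ with $0\le j<N$ and $n\in\mathbb Z$.*

*In that case $\mathcal L(U)\cong\mathcal R^k(U)$ with $k=j+nN$. Its composition factors are $d\mathcal R^{k-1}(U)$, $d\mathcal R^k(U)$, and $\dim H^k_{dR}(U)$ copies of the trivial module.*

**Proof.** By Lemma 2.2 and Schur's lemma, $\mathcal L(U)$ is a simple $\mathcal V(U)$-module. If it is reducible over $\mathcal G(U)$, then $c=0$ and $\mathcal K$ acts by zero. Hence $L_C$ is trivial and $E_{pa}^2W=0$ for $p\ne a$, which forces $W$ to have the stated form. For such $W$ we have $\mathcal L_W\cong\mathcal R^k$, as in [3, proof of Theorem 4.3]. The homotopy $G_{(1)}$ shows that the cohomology of $\mathcal R(U)$ is $H^\bullet_{dR}(U)$, and Theorem 5.1 gives the rest. ∎

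## 6. Vector fields on a torus.

Let $U=(\mathbb C^*)^N$, $\mathfrak g=0$ and $c=0$, so that we are studying modules over $\mathfrak D=\mathrm{Vect}\big((\mathbb C^*)^{N+1}\big)$. For $\gamma\in\mathbb C^N$ put
$$\mathcal F_\gamma=V_{\mathfrak{Hei}}\otimes x^\gamma\mathbb C[x_1^{\pm1},\dots,x_N^{\pm1}],\qquad B^k_\gamma=d(\mathcal F_\gamma\otimes\Lambda^{k-1}).$$

By [5], a simple weight $\mathfrak D$-module with finite-dimensional weight spaces is either a subquotient of a module of tensor fields or, up to an automorphism of $\mathfrak D$, of *highest weight type*. The latter means that it is graded by the degree in $t$, with a top which is a simple subquotient of a tensor module over the degree zero subalgebra. On such a tensor module the vector fields $f\,t\partial_t$ act as multiplication by $\beta f$, for a constant $\beta$.

**Theorem 6.1.** *(i) Every non-trivial simple $\mathfrak D$-module of highest weight type is either one of the modules $B^k_\gamma$, $k\in\mathbb Z$, or one of the simple modules $\mathcal F_\gamma\otimes L_{\mathfrak{gl}}(W)\otimes L_{\mathfrak{Vir}}(\Delta)$ of [4].*

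*(ii) Each $B^k_\gamma$ is simple. For $\mu\in\gamma+\mathbb Z^N$, its subspace of weight $\mu$ with respect to the fields $x_p\partial_p$, graded by $-t\partial_t$, has graded dimension*
$$\prod_{n\ge1}(1-q^n)^{-3N}\sum_{r\in\mathbb Z^N,\ |r|<k}(-1)^{k-1-|r|}\,q^{\sum_p r_p(r_p-1)/2}\ -\ \delta_{\mu,0}\binom{N-1}{k-1}.$$
*Here $|r|=r_1+\dots+r_N$, and the binomial coefficient is zero unless $1\le k\le N$.*

**Proof.** The top of $\mathcal F_\gamma\otimes L_{\mathfrak{gl}}(W)\otimes L_{\mathfrak{Vir}}(\Delta)$ is a tensor module with fibre $W$, and as $\gamma$ and $\Delta$ vary we obtain all such tensor modules [4]. So every simple module of highest weight type is a subquotient of one of these products. By [4], or by the proof of Theorem 5.2, the product is simple unless it is $\mathcal F_\gamma\otimes\Lambda^k$ for some $k$. Theorem 5.1 now gives (i), as well as the simplicity in (ii).

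Each monomial in the Heisenberg and fermionic modes contributes exactly one basis vector to each weight $\mu$. By the Jacobi triple product identity, the weight $\mu$ subspace of $\mathcal F_\gamma\otimes\Lambda^i$ has graded dimension
$$\chi_i(q)=\prod_{n\ge1}(1-q^n)^{-3N}\sum_{|r|=i}q^{\sum_p r_p(r_p-1)/2}.$$
The algebra $\mathfrak D$ acts trivially on the cohomology, which is therefore concentrated in degree $0$ and weight $\mu=0$. That subspace is spanned by products of the closed forms $dx_p/x_p$, so the $i$-th cohomology has dimension $\delta_{\mu,0}\binom Ni$.

In each fixed degree the complex is bounded. Hence the required graded dimension is
$$\sum_{i<k}(-1)^{k-1-i}\Big(\chi_i(q)-\delta_{\mu,0}\binom Ni\Big),$$
which is the stated formula. ∎
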